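\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\opt}{\mathsf{opt}}
\newcommand{\alg}{\mathsf{alg}}

\title{The Optimal Deterministic Ratio for Online Joint Replenishment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The online joint replenishment problem has had a $3$-competitive deterministic algorithm since 2008, and a lower bound of $2.754$ since 2014.

We show that the lower bound is the right answer: the optimal deterministic competitive ratio is $2+\beta=2.7548\ldots$, where $\beta^3+\beta^2=1$. Our algorithm keeps a competitiveness constraint and a family of interval packing constraints satisfied together, and it revises its plans only when a packing constraint would otherwise fail. We also close the gap for aggregation on a line, improving the best deterministic ratio from $5$ to the optimal $4$.
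\end{abstract}

\section{Introduction}

Many online decisions weigh the savings from serving requests together against the cost of making them wait. A standard model of this tension is the \emph{Joint Replenishment Problem} (JRP). Bob runs a shop that holds no stock, and customers ask him for items over time. Each order that he sends to his supplier costs \$1, plus \$$c_j$ for every type of item $j$ in it, whatever the quantity. Each customer also charges him for the wait. Bob must decide when to order, and what, without knowing who will come in next.

With one type of item this is TCP acknowledgment, a repeated form of ski rental, and the best deterministic competitive ratio is $2$~\cite{DGS}. With many types Bob has a second decision to make. Once he is paying for an order, he may want to add items that are not yet urgent, so as to avoid another order soon afterwards. The natural rule is to wait until the delays pay for an order, and then to spend up to \$1 on the items that will become urgent next. Buchbinder, Kimbrel, Levi, Makarychev and Sviridenko~\cite{BKLMS} obtained a $3$-competitive algorithm in this way, and proved a lower bound of $2.64$. Bienkowski et al.\ then raised the lower bound. Throughout the paper, let
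\[
\beta=0.7548\ldots \text{ be the real root of } \beta^3+\beta^2=1, \qquad\text{and let}\qquad \rho=2+\beta .
\]

\begin{theorem}[{\cite[Section 4]{BBCJNS}}]\label{thm:lower}
No deterministic online algorithm for JRP has competitive ratio below $\rho$, even if waiting costs are linear.\footnote{Theorem 4 of the arXiv version is stated with the rounded value $2.754$. Its proof gives $2+\beta$.}
\end{theorem}

To our knowledge neither bound has moved since. The instances behind Theorem~\ref{thm:lower} are quite restricted. They consist of separate phases, and in each phase Bob sees all the requests at the start. In a general instance a new request can arrive when he has already waited too long to act on it properly. Can an adversary use such arrivals to push the ratio up to $3$?

\subsection{Our Contribution}

We show that these arrivals give the adversary no extra power. As in~\cite{BKLMS,MLAP}, the waiting cost function of a request is revealed when the request arrives. We allow any continuous, nondecreasing, unbounded function, which includes the linear case.

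\begin{theorem}\label{thm:main}
There is a deterministic online algorithm for JRP whose cost is at most $\rho\cdot\opt$ on every instance.
\end{theorem}

JRP is aggregation on a tree of depth two. The other much-studied case is a path, where the optimal deterministic ratio was known to be at most $5$~\cite{Chain} and at least $4$~\cite{MLAP}. The lower bound holds for linear waiting costs, even when an additive constant is allowed. Closing this gap is posed as an open problem in~\cite{LRLT}.

\begin{theorem}\label{thm:line}
For every $\varepsilon>0$ there is a deterministic online algorithm for aggregation on a line whose cost is at most $4\cdot\opt+\varepsilon$ on every instance.
\end{theorem}

\begin{corollary}
The optimal deterministic competitive ratio is $2+\beta$ for JRP and $4$ for aggregation on a line, both for linear waiting costs and for the general waiting costs above.
\end{corollary}

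\subsubsection{Technical Overview}

Our approach resembles an idea of Dinitz, Im, Lavastida, Moseley and Vassilvitskii~\cite{DILMV}, who studied ski rental with bounded tail risk. They describe a feasible strategy by two families of inequalities: a \emph{competitiveness constraint} for each time at which the input may end, and \emph{packing constraints} on time intervals. They build the optimal strategy forward in time, always taking as much as the tighter family allows. Their theorems concern a distribution fixed in advance and do not apply to JRP, but our algorithm also maintains two such families.

\paragraph{The Two Constraints.} The algorithm certifies a lower bound on $\opt$ by counting waiting cost. This includes waiting that its served requests \emph{would} have incurred. The count is valid if no single offline order can avoid too much of it, which is a packing constraint for every time $\tau$. The competitiveness constraint says that the \emph{slack} is nonnegative, where the slack is roughly $\rho$ times the count minus our cost.

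For example, take one request for an item of cost $0$. The packing constraint lets us count waiting up to $1$. The competitiveness constraint lets us order when the waiting is only $\beta^2$, because $1+\beta^2=\rho\beta^2$. The other $\beta^3$ is then counted without being paid, and this funds later orders.

\paragraph{Planning.} In Section~\ref{sec:plan} we schedule the known requests as if no more will come. The schedule has an extra property that the rest of the proof depends on. If the slack at an order allows us to spend $g$ on non-urgent items, then every packing constraint created since the plan was made has so far been used up to at most $g$.

\paragraph{Restarting.} Those constraints therefore have room $1-g$. If the waiting up to the next planned order fits in this room, we keep the plan. If not, we use up both resources: we count $1-g$ more waiting, and we fill the order until the budget $g$ stops us. The two amounts add up to $1$, which is exactly what the single request above started with. So we can begin again at no loss (Section~\ref{sec:alg}).

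\paragraph{Aggregation on a Line.} Here each group of requests has a budget and is kept until that budget is tight. One budget covers service and waiting together, which saves the additive $1$ in the earlier ratio of $5$. The proof is short and is given in Appendix~\ref{app:line}.

\subsection{Related Work}

\paragraph{Joint Replenishment and Aggregation:} Brito et al.~\cite{BKV} gave ratios $5$ for JRP and $8$ for paths, before the results cited above; Chrobak~\cite{Chrobak} surveys the area. With deadlines in place of waiting costs, the optimal ratios are $2$ for JRP~\cite{BBCJNS} and $4$ for paths~\cite{MLAP}. For trees of depth $D$, Ahmadian et al.~\cite{ACKPZ} recently obtained ratio $2D$. Lu et al.~\cite{LRLT} place the randomized ratio on a line between $e$ and $e+1$. Online JRP with holding costs as well as waiting costs is studied in~\cite{MNR,AL}.

Several of our tools come from this literature. Our lower bound on $\opt$ is a solution of the usual dual linear program~\cite{LRS,BKLMS}. Choosing extra items by simulating the future is from~\cite{BKLMS}. The constant $\beta$ is from the lower bound in~\cite{BBCJNS}. On the line, we combine the single-phase doubling rule of~\cite{MLAP} with the charging by length scales of~\cite{Chain}.

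\paragraph{Online Algorithms under Two Constraints:} After~\cite{DILMV}, Christianson et al.~\cite{CSLW} studied the conditional value-at-risk of online algorithms. Basiak et al.~\cite{BBST} studied the tradeoff between expected and worst-case ratios for bidding, line search and TCP acknowledgment. In those works the second constraint is part of the problem. In ours it expresses the validity of a lower bound.

\section{Preliminaries}\label{sec:prelim}

Item $j$ has cost $c_j\ge0$, and the joint cost is scaled to $1$. An instance is a finite set of requests. Request $q$ has an item, an arrival time $a_q$, and a waiting function $w_q$ that is continuous, nondecreasing, unbounded, and zero up to time $a_q$. An order for a set $S$ of items at time $t$ costs $1+\sum_{j\in S}c_j$. It serves every unserved request $q$ for an item in $S$ with $a_q\le t$, and that request pays $w_q(t)$. We allow $S=\emptyset$. Let $\alg(t)$ be the ordering and waiting cost that our algorithm has incurred by time $t$. We will often use
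\[
(1+\beta)\beta^2=1 \qquad\text{and}\qquad (1+\beta)\beta^3=\beta .
\]

\paragraph{Batches and Cutoffs.} A \emph{batch} $P$ is the set of requests for one item that our algorithm serves in one order. Let $c_P$ be the cost of the item and $s_P$ the time of the order. The batch is \emph{open} from its first arrival until that order, and \emph{closed} afterwards.

Each batch has a \emph{cutoff} $d_P$, initially $\infty$, after which we stop counting its waiting. The algorithm may lower a cutoff, but never to a time in the past. It will order every batch by its cutoff. The \emph{counted waiting} of $P$ at time $t$, as known at time $\tau$, is
\[
W_P^\tau(t)=\sum_{q\in P:\ a_q\le\tau} w_q(\min\{t,d_P\}), \qquad\text{and we write}\quad W_P(t)=W_P^t(t).
\]
Let $\varphi_P(x)=\max\{x-c_P,0\}$. An open batch is \emph{mature} at time $t$ if $W_P(t)\ge c_P$. Its \emph{price} is $\max\{c_P-W_P(t),0\}$. The price of an order is the total price of its batches.

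\begin{definition}
The \emph{slack} at time $t$ is
\[
Z=\rho\sum_P W_P(t)-\alg(t)-\sum_{P\text{ open}}\min\{W_P(t),c_P\}.
\]
The \emph{competitiveness constraint} is $Z\ge0$.
\end{definition}

Collecting the terms of each batch gives
\begin{equation}\label{eq:slack}
Z=\sum_{P\text{ open}}\big[\beta W_P(t)+\varphi_P(W_P(t))\big]+\sum_{P\text{ closed}}\big[\rho W_P(t)-W_P(s_P)-c_P\big]-\#\{\text{orders so far}\}.
\end{equation}

\begin{observation}\label{obs:rates}
A unit of counted waiting raises $Z$ by $\beta$ if its batch is open and not mature, by $1+\beta$ if it is open and mature, and by $2+\beta$ if it is closed. An order of price $p$ lowers $Z$ by $1+p$.
\end{observation}

\begin{definition}
For $\tau\le\theta\le\infty$, the \emph{load} of the interval from $\tau$ to $\theta$ is
\[
L(\tau,\theta)=\sum_{P:\ s_P\ge\tau}\big[\varphi_P(W_P^\tau(\theta))-\varphi_P(W_P(\tau))\big]+\sum_{P:\ s_P<\tau}\big[W_P(\theta)-W_P(\tau)\big].
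\]
The \emph{packing constraint} of the interval is $L(\tau,\theta)\le1$.
\end{definition}

Every term is nonnegative, and batches that begin after $\tau$ contribute zero. The load is zero at $\theta=\tau$, and it is continuous and nondecreasing in $\theta$. It does not depend on arrivals after $\tau$, or on orders placed at or after $\tau$. Lowering a cutoff cannot increase it.

\begin{lemma}\label{lem:load}
\begin{enumerate}[(a)]
\item If $\tau\le t\le\theta$, then $L(\tau,\theta)\le L(\tau,t)+L(t,\theta)$.
\item Let $t<\tau\le\theta$, with no arrival in $(t,\tau]$ and no order in $(t,\tau)$. Then $L(\tau,\theta)\le L(t,\theta)+p$, where $p$ is the price of the order at time $t$, or $0$ if there is none.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), compare $L(\tau,\theta)-L(\tau,t)$ with $L(t,\theta)$ batch by batch. If $s_P\ge t$, we need
\[
\varphi_P(W_P^\tau(\theta))-\varphi_P(W_P^\tau(t))\le\varphi_P(W_P^t(\theta))-\varphi_P(W_P^t(t)).
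\]
This holds because $\varphi_P$ is convex and nondecreasing, and $W_P^t-W_P^\tau$ is nonnegative and nondecreasing. If $s_P<t$, the batch contributes at most $W_P(\theta)-W_P(t)$ to the difference, because $\varphi_P$ is $1$-Lipschitz.

For (b), the term of a batch that is not ordered at $t$ can only shrink when the left endpoint moves from $t$ to $\tau$. A batch ordered at $t$ contributes at most $W_P(\theta)-W_P(t)$. Since $x=\varphi_P(x)+\min\{x,c_P\}$, this is at most its term in $L(t,\theta)$ plus its price.
\end{proof}

\paragraph{A Lower Bound on the Optimum.} The next lemma is weak duality in our notation.

\begin{lemma}\label{lem:dual}
If $L(\tau,t)\le1$ for all $\tau\le t$, then $\sum_P W_P(t)\le\opt$.
\end{lemma}
\begin{proof}
For $q\in P$ let $y_q=w_q(\min\{t,d_P\})$, so that $\sum_q y_q=\sum_P W_P(t)$. Take an order of the optimal solution, with time $\tau$ and item set $S$, and let $R$ be the requests that it serves. It suffices to show that $\sum_{q\in R}(y_q-w_q(\tau))\le 1+\sum_{j\in S}c_j$.

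If $\tau>t$, the left side is at most $0$. Otherwise it is at most the sum of $W_P^\tau(t)-W_P(\tau)$ over the batches of items in $S$. If $s_P<\tau$, this quantity is the term of $P$ in $L(\tau,t)$. If $s_P\ge\tau$, it exceeds that term by at most $c_P$, and it is nonzero for at most one such batch per item. So the sum is at most $L(\tau,t)+\sum_{j\in S}c_j$.
\end{proof}

\section{Planning for the Known Requests}\label{sec:plan}

At each time $t$ the algorithm has a \emph{horizon} $H$, and it will maintain that
\begin{equation}\label{eq:open}
t\le H\le d_P \quad\text{and}\quad W_P^t(d_P)\ge c_P \qquad\text{for every open batch } P.
\end{equation}
The second condition is automatic when $d_P=\infty$.

For finite $H$, the \emph{core} consists of all closed batches together with the open batches that have $W_P^t(H)\ge c_P$. Define
\[
M=\sum_{P\in\text{core}}\big[W_P^t(H)-W_P(t)\big],\qquad \Pi=\text{total price of the open core batches},\qquad J=M-\Pi .
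\]
The identity $x=\varphi_P(x)+\min\{x,c_P\}$ gives the following.

\begin{observation}\label{obs:J}
If no order has been placed at time $t$, then $J=L(t,H)$. Just after an order of price $p$ at time $t$ whose batches all have $W_P(H)\ge c_P$, we have $J=L(t,H)+p$.
\end{observation}

In this section we fix a time $u$ at which \eqref{eq:open} holds and
\begin{equation}\label{eq:ready}
M=\beta^3\qquad\text{and}\qquad Z\ge1+\Pi .
\end{equation}

\subsection{Defining the Plan}

First we lower cutoffs. Each core batch gets cutoff $\min\{d_P,H\}$. Each other open batch gets the first time at which $W_P^u$ reaches $c_P$. Call these other batches $P_1,\dots,P_n$, where $n\ge0$, numbered so that their cutoffs satisfy $H<d_1\le\dots\le d_n$. Let $d_0=H$. \emph{Group} $0$ is the core, and group $i\ge1$ is $\{P_i\}$.

For $t\ge u$, we measure the progress of the groups by
\[
z_0(t)=\beta^2+\sum_{P\in\text{core}}\big[W_P^u(t)-W_P(u)\big],\qquad z_i(t)=W_{P_i}^u(t)-W_{P_i}(u)\quad(i\ge1).
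\]
Let $\pi_0=\beta^2+\beta^3=1$, and for $i\ge1$ let $\pi_i$ be the price of $P_i$ at time $u$. Each $z_i$ is continuous and nondecreasing, and it equals $\pi_i$ from time $d_i$ on.

Let $C_i=\pi_0+\dots+\pi_i$. Let $k_i$ be the least nonnegative integer for which $x_i:=C_i-k_i\beta$ is at most $1+\beta$. Then $1\le x_i\le1+\beta$. We split $C_i=r_i+D_i$, where
\[
r_i=\beta^2x_i+k_i\beta\in[\beta^2,\,1+k_i\beta]\qquad\text{and}\qquad D_i=\beta^3x_i\in[\beta^3,\beta].
\]
Here $r_i$ is the progress that we wait for before ordering up to group $i$, and $D_i$ is left to be counted afterwards. Direct substitution gives
\begin{equation}\label{eq:identities}
\beta r_i-D_i=k_i\beta^2\qquad\text{and}\qquad \beta C_i=(1+\beta)D_i+k_i\beta^2 .
\end{equation}

Let $t_i$ be the first time $t\ge u$ with $z_0(t)+\dots+z_i(t)=r_i$. This sum starts at $\beta^2$ and equals $C_i>r_i$ at time $d_i$, so $t_i$ exists and $t_i<d_i$. The \emph{predecessor} of $i$ is the largest $j$ with $d_j<t_i$, if there is one. In that case $j<i$ and $t_j<t_i$.

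\begin{definition}
Start from $n$ and take predecessors as long as possible. For each index $i$ obtained, the \emph{plan} has an order at time $t_i$. This order consists of the batches of groups $0,\dots,i$ that are still open.
\end{definition}

By the choice of predecessors, the plan orders every batch that is open at time $u$, and it does so no later than that batch's cutoff. Its first order is no later than $d_0=H$.

\subsection{Slack and Load under the Plan}

We first show that the plan is affordable, and that its slack dominates the load, when nothing else arrives.

\begin{lemma}\label{lem:plan}
Suppose that no request arrives after time $u$ and that the plan is followed. Consider a planned order with time $t$ and price $p$, and let $Z$ be the slack just before it. Then
\[
p\le\min\{1,Z-1\}\qquad\text{and}\qquad L(\tau,t)\le Z-1\quad\text{for all }\tau\in(u,t].
\]
\end{lemma}
\begin{proof}
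Let $t=t_i$. At this time groups $0,\dots,i$ have exactly $D_i$ counted waiting still to come. Every open batch matures by its cutoff, so $p\le D_i<1$.

Let $\sigma_i$ be the slack just after this order, minus the slack gained since time $u$ from groups larger than $i$. Then $Z-1-p\ge\sigma_i$.

\emph{The first order.} Consider the slack minus the total price of the open batches in groups $0,\dots,i$. By \eqref{eq:ready}, at time $u$ this is at least $(1+\Pi)-(\Pi+C_i-1)=2-C_i$. By Observation~\ref{obs:rates}, each unit of counted waiting in these groups raises it by at least $1+\beta$. There are $r_i-\beta^2$ such units before $t_i$. Hence, by \eqref{eq:identities},
\[
\sigma_i\ge 2-C_i+(1+\beta)(r_i-\beta^2)-1=\beta r_i-D_i=k_i\beta^2\ge0 ,
\]
and so $p\le Z-1$. The load $L(\tau,t)$ consists of waiting accrued in $(\tau,t]$ by mature or closed batches. Each unit of it raises the slack by more than $1$, and the slack at time $\tau$ is at least $1$. So $L(\tau,t)\le Z-1$.

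\emph{Later orders.} Let $j$ be the predecessor of $i$. We must have $k_i\ge1$, since otherwise $r_i\le1=z_0(d_0)$, so $t_i\le d_0$ and $i$ has no predecessor. Groups $0,\dots,j$ have passed their cutoffs by time $t_i$, so $C_j\le r_i\le1+k_i\beta$. By the minimality of $k_j$, this gives $k_j\le k_i-1$.

Between $t_j$ and $t_i$, groups $0,\dots,j$ are closed and accrue $D_j$. Between $u$ and $t_i$, groups $j+1,\dots,i$ accrue $r_i-C_j$. Their price is therefore $p=(C_i-C_j)-(r_i-C_j)=D_i$. By Observation~\ref{obs:rates} and \eqref{eq:identities},
\begin{align*}
\sigma_i-\sigma_j&=(2+\beta)D_j+\beta(r_i-C_j)-1-D_i\\
&=D_j+(k_i-k_j)\beta^2-1\ \ge\ D_j-\beta^3\ \ge\ 0 .
\end{align*}
By induction $\sigma_i\ge0$, so $p\le Z-1$. Moreover, $\sigma_i\ge D_h-\beta^3$ for every earlier index $h$ of the plan, and thus
\[
Z-1\ge\sigma_i+D_i\ge D_h\ge\beta^3 .
\]

It remains to bound the load. The counted waiting of a batch outside the core never exceeds $c_P$. Such a batch therefore contributes to $L(\tau,t)$ only if it was ordered before $\tau$. If no planned order is before $\tau$, then only the core contributes, and $L(\tau,t)\le\beta^3$. Otherwise let $t_h$ be the last planned order before $\tau$. Only groups $0,\dots,h$ contribute, and $L(\tau,t)\le D_h$. In both cases $L(\tau,t)\le Z-1$.
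\end{proof}

New requests add load, but they add at least as much slack. A new request joins the open batch of its item if there is one. Otherwise it begins a new batch, which is not part of the plan and has cutoff $\infty$.

\begin{lemma}\label{lem:arrivals}
The conclusion of Lemma~\ref{lem:plan} also holds when requests arrive after time $u$, provided that before time $t$ exactly the planned orders were placed and no further cutoff was changed.
\end{lemma}
\begin{proof}
Compare with the run that has no arrivals after $u$, in which the counted waiting is $W_P^u$. Arrivals can only lower prices. Just before the order at time $t$, define
\[
e_P=\begin{cases}\varphi_P(W_P(t))-\varphi_P(W_P^u(t))&\text{if $P$ is open,}\\ W_P(t)-W_P^u(t)&\text{if $P$ is closed.}\end{cases}
\]
These numbers are nonnegative. In \eqref{eq:slack}, the arrivals raise the term of an open batch by at least $e_P$. They raise the term of a closed batch by $\rho e_P-\big(W_P(s_P)-W_P^u(s_P)\big)\ge(\rho-1)e_P\ge e_P$. So $Z$ grows by at least $\sum_Pe_P$.

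Now consider $L(\tau,t)$. In each term, the arrivals can only increase the quantity being subtracted. If $s_P<\tau$, the term therefore grows by at most $e_P$. If $s_P\ge\tau$, it grows by at most $\varphi_P(W_P(t))-\varphi_P(W_P^u(t))\le e_P$. So the load grows by at most $\sum_Pe_P$.
\end{proof}

\section{Algorithm and Analysis}\label{sec:alg}

\subsection{The Algorithm}

The algorithm is either \emph{collecting}, in which case it places no orders, or \emph{executing} a plan. It starts out executing the empty plan with $H=\infty$. At each time $t$ it applies the following rules, in this order.

\begin{enumerate}
\item \textbf{Arrival.} Suppose that requests arrive at time $t$ and that now $L(t,H)>1$. Lower $H$ so that $L(t,H)=1$, discard any plan, and collect.

\item \textbf{Planning.} If the algorithm is collecting and $M=\beta^3$, build the plan of Section~\ref{sec:plan} with $u=t$. Set $H$ to the time of its first order, and execute it.

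\item \textbf{Ordering.} Suppose that the algorithm is executing and $t=H$. Let $g=\min\{1,Z-1\}$. Let $t'$ be the time of the next planned order after this one, or $\infty$ if there is none.
\begin{itemize}
\item \emph{Continue.} If $L(t,t')\le1-g$, place the planned order and set $H=t'$.
\item \emph{Restart.} Otherwise discard the plan, and pick $\theta\in[t,t')$ with $L(t,\theta)=1-g$. For each open batch $P$, let $\mu_P$ be the first time $\mu\ge t$ with $W_P^t(\mu)\ge c_P$. Then do the following.
\begin{enumerate}[(i)]
\item List the open batches, first those with $d_P<\theta$ and then the rest by increasing $\mu_P$. Order the longest prefix of the list whose price is at most $g$.
\item Give each previously closed batch the cutoff $\min\{d_P,\theta\}$. Give each batch just ordered the cutoff $\max\{\mu_P,\min\{d_P,\theta\}\}$.
\item If some batch is still open, let $P^*$ be the first such batch in the list, set $H=\max\{\theta,\mu_{P^*}\}$, and collect. Otherwise set $H=\infty$ and execute the empty plan.
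\end{enumerate}
\end{itemize}
\end{enumerate}

Every quantity used at time $t$ depends only on requests that have arrived by time $t$, so the algorithm is online.

\subsection{Maintaining the Constraints}

\begin{lemma}\label{lem:invariant}
The algorithm is well defined. After it has acted at any time $t$, condition \eqref{eq:open} holds, and so do the following.
\begin{itemize}
\item \emph{(competitiveness)} $Z\ge0$.
\item \emph{(packing)} $L(\tau,H)\le1$ for all $\tau\le t$. If an order of price $p$ was placed at time $t$, then also $L(t,H)+p\le1$.
\item \emph{(reserve)} If it is collecting, then $H<\infty$, $M\ge\beta^3$, and $Z+J+\beta M\ge1+\beta$.
\end{itemize}
\end{lemma}
\begin{proof}
Everything holds initially. We check the passage of time and then each rule.

\paragraph{Between events.} The slack does not decrease, and the packing condition extends to new times $\tau$ by Lemma~\ref{lem:load}(b). While the algorithm collects, the core does not change. A unit of counted waiting in the core lowers $M$ by $1$. If its batch is open and not mature, then $Z$ rises by $\beta$ and $J$ is unchanged. Otherwise $Z$ rises by at least $1+\beta$ and $J$ falls by $1$. Waiting outside the core only raises $Z$. So $Z+J+\beta M$ does not decrease.

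Without arrivals, $M$ would fall continuously to $0$ at time $H$. The planning rule therefore applies before time $H$, and before $M$ drops below $\beta^3$. When the algorithm executes, the ordering rule applies at time $H$. So time never passes the horizon.

\paragraph{Arrival.} Arrivals at time $t$ change neither $Z$ nor $L(\tau,\cdot)$ for $\tau<t$. They preserve \eqref{eq:open}, as does lowering $H$, and the rule ensures that $L(t,H)\le1$. If $H$ is lowered, then $M\ge J=1$ by Observation~\ref{obs:J}, so the reserve condition follows from $Z\ge0$. If $H$ is not lowered and the algorithm is collecting, then $M$ and $J=L(t,H)$ can only increase.

\paragraph{Planning.} When $M=\beta^3$, the reserve condition gives
\[
Z\ge1+\beta-\beta^4-J=1+\beta^3-J=1+\Pi .
\]
So \eqref{eq:ready} holds and the plan is defined. The horizon and the cutoffs do not increase, and \eqref{eq:open} holds by the construction of the plan.

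With the new cutoffs, core batches are not counted beyond the old horizon. The other open batches contribute nothing to $L(\tau,\infty)$ for $\tau\le u$, because $W_P^\tau(\infty)\le c_P$. Hence
\begin{equation}\label{eq:old}
L(\tau,\infty)\le1\qquad\text{for all }\tau\le u .
\end{equation}
This remains true from now on, since cutoffs are only ever lowered.

\paragraph{Ordering.} Let $u$ be the time at which the current plan was built. By Lemma~\ref{lem:arrivals}, the planned order has price at most $g$; in particular $g\ge0$. The same lemma and the packing condition give $L(\tau,t)\le g$ for all $\tau\in(u,t]$. In both branches the order actually placed has price $p\le g$, so afterwards
\begin{equation}\label{eq:after}
Z\ge g-p\ge0 .
\end{equation}
We will show that, with the new horizon and cutoffs,
\begin{equation}\label{eq:room}
L(t,H)\le1-g .
\end{equation}
This implies the packing condition. Indeed, times $\tau\le u$ are covered by \eqref{eq:old}. For $\tau\in(u,t]$, Lemma~\ref{lem:load}(a) gives $L(\tau,H)\le g+(1-g)=1$. Finally, $L(t,H)+p\le1$.

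If we continue, then \eqref{eq:room} is the test that was just passed. Each batch left open is either planned for a later order or has cutoff $\infty$. Its cutoff is therefore at least $t'$, and \eqref{eq:open} holds.

Now suppose that we restart. The time $\theta$ exists by continuity. By \eqref{eq:open} we have $\mu_P\le d_P$, so step (ii) raises no cutoff. Any open batch with $d_P<\theta$ has $d_P<t'$, so it belongs to the planned order. These batches thus have total price at most $g$, and step (i) orders all of them. Every batch left open then has $d_P\ge\theta$ and $d_P\ge\mu_P\ge\mu_{P^*}$, which gives \eqref{eq:open}. Every batch just ordered has $\mu_P\le H$, because $\mu_P\le d_P<\theta$, or $\mu_P\le\mu_{P^*}$, or $H=\infty$.

We claim that each batch contributes the same amount to the new $L(t,H)$ as it did to the old $L(t,\theta)$.
\begin{enumerate}
\item If $P$ was closed earlier, or was just ordered and has $\mu_P\le\theta$, then its new cutoff is $\min\{d_P,\theta\}$. The claim holds because $H\ge\theta$.
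\item If $P$ was just ordered and has $\mu_P>\theta$, then its new cutoff is $\mu_P$, and both contributions are $0$.
\item If $P$ is still open and $H=\theta$, then nothing has changed. If instead $H>\theta$, then $\mu_P\ge\mu_{P^*}=H$, and both contributions are $0$.
\end{enumerate}
So \eqref{eq:room} holds with equality.

It remains to check the reserve condition when $P^*$ exists. Observation~\ref{obs:J} gives $J=1-g+p$, so $Z+J\ge1$ by \eqref{eq:after}. The batch $P^*$ is in the core, because $\mu_{P^*}\le H$. It did not fit in the order, so its price exceeds $g-p$. Hence $M=J+\Pi>1$, and $Z+J+\beta M\ge1+\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
At any time $t$, the packing condition gives $L(\tau,t)\le1$ for all $\tau\le t$. The competitiveness constraint and Lemma~\ref{lem:dual} then give
\[
\alg(t)\le\rho\sum_PW_P(t)\le\rho\cdot\opt .
\]
In particular there are finitely many orders. The planning rule applies at most once after each arrival or order, so there are finitely many events.

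Finally, we show that every request is served. If $H=\infty$ after the algorithm has acted, then no batch is open. This is because an open batch outside the plan makes $L(t,\infty)$ infinite, which triggers the arrival rule or a restart. If $H<\infty$, then another arrival or order occurs by time $H$. So no batch is open after the last event.
\end{proof}

\section{Conclusion}

We determined the optimal deterministic competitive ratio of online joint replenishment, and of aggregation on a line. In both problems the known lower bounds use instances whose requests are all revealed at the start of a phase. Our algorithms show that general arrivals are no harder.

Does the same hold on trees of depth three? The optimal randomized ratios of both problems also remain open. With the deterministic endpoints known, one can further ask the question of~\cite{DILMV} for these problems: how low can the expected ratio be if the chance of doing worse than the best deterministic algorithm must be small?

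\appendix

\section{Aggregation on a Line}\label{app:line}

In this problem, request $q$ has a position $x_q>0$ in place of an item. A service of length $\ell$ costs $\ell$ and serves all pending requests with $x_q\le\ell$. Waiting functions are as in Section~\ref{sec:prelim}. For a set $R$ of requests and times $s\le t$, let
\[
F_R(s,t)=\min_{\ell\ge0}\Big(\ell+\sum_{q\in R:\ x_q>\ell}\big(w_q(t)-w_q(s)\big)\Big).
\]
This is the cheapest way to handle $R$ from time $s$ to time $t$ with one service at time $s$. It is continuous in $t$, and it rises from $0$ to $\max_{q\in R}x_q$.

\paragraph{Pools.} Each pending request belongs to one \emph{pool}, and each pool has an integer level. A pool of level $i$ has budget $2^{i+1}$. When it is created at time $s$ from a set $R$ of pending requests, we act as follows.
\begin{itemize}
\item If $\max_{q\in R}x_q\le2^{i+1}$, we serve all of $R$ and the pool ends.
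\item Otherwise let $\theta>s$ be the first time with $F_R(s,\theta)=2^{i+1}$. At time $s$ we perform the service that attains the minimum in $F_R(s,\theta)$. The pool \emph{expires} at time $\theta$, unless it has already been ended.
\end{itemize}
We treat a service as serving only the requests of its own pool, which can only overstate our cost. The service and waiting costs of a pool during its life then total at most its budget.

\paragraph{The Algorithm.} Pools are created in two ways.
\begin{enumerate}
\item The $k$th request to arrive forms its own pool, at a level whose budget is at most $\varepsilon2^{-k}$.
\item When a pool of level $i$ expires, all pools of level at most $i+1$ end. Their pending requests form one new pool of level $i+1$.
\end{enumerate}
Simultaneous events are handled one at a time, arrivals first. The level of a request never decreases, and each expiry raises the level of some request. Pools of high enough level end at once. So there are finitely many pools, and every request is served.

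\begin{proof}[Proof of Theorem~\ref{thm:line}]
Let $N_i$ be the number of pools of level $i$ that expire. Each of them creates one pool of budget $2^{i+2}$, so our cost is at most $\varepsilon+4\sum_iN_i2^i$. We show that $\opt\ge\sum_iN_i2^i$.

Consider a pool of level $i$ that is created from $R$ at time $s$ and expires at time $\theta$. Let $\theta^-$ be the time of the previous expiry at level $i$, or $-\infty$ if there is none. That expiry ended every pool of level at most $i$, and left every pending request at level at least $i+1$. So all requests of $R$ arrived after $\theta^-$.

Let $\ell$ be the length of the longest service of the optimal solution during $(\theta^-,\theta]$, or $0$ if there is none. In the optimal solution, the requests of $R$ beyond $\ell$ wait throughout $(s,\theta]$. Their waiting cost in this interval is at least $F_R(s,\theta)-\ell=2^{i+1}-\ell$. We assign to the pool this waiting cost, together with the part of that service that lies in the segment $(2^i,2^{i+1}]$. The total is at least $2^i$:
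\begin{itemize}
\item If $\ell\le2^i$, the waiting alone is enough.
\item If $\ell\ge2^{i+1}$, the segment alone is enough.
\item Otherwise the total is at least $(2^{i+1}-\ell)+(\ell-2^i)=2^i$.
\end{itemize}

No cost is assigned twice. Different levels use disjoint segments, and expiries at the same level use disjoint intervals $(\theta^-,\theta]$. The pools that contain a given request have disjoint lives, because a request enters a new pool only when its old pool ends. Summing over all expiries proves the theorem.
\end{proof}

\end{document}
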